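\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tK}{\widetilde K}

\begin{document}

\begin{center}
{\Large\bf Invertible Separation of Variables\\
in the Elliptic Gaudin Model\\[2pt]
and its Knizhnik--Zamolodchikov Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract.}
A separating operator for the quantum elliptic (XYZ) Gaudin model with any number $N$ of sites is given in closed form. It exists at every level and takes solutions of the elliptic Knizhnik--Zamolodchikov equations to solutions of the Belavin--Polyakov--Zamolodchikov equations on the torus. For finite-dimensional representations it is a bijection onto the solutions in truncated Frobenius series, with an explicit inverse, provided that the shifted level is not a weight of the space of states. At the critical level it is injective for all such representations. For generic complex spins the kernel and the integration cycle are written down. As an application, the null-vector equations on the torus for $N$ fields of type $(2,1)$ and one field of type $(1,2)$ are shown to have exactly $2^N$ independent solutions outside an explicit finite set of levels.

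\section{Introduction}

The elliptic Gaudin model \cite{gaudin} is the quasi-classical limit of the XYZ spin chain. Its Hamiltonians are also the coefficients of the elliptic Knizhnik--Zamolodchikov (KZ) equations \cite{etingof,kur-tak}. These equations contain a parameter $\kappa$, the level plus $2$, and the spectral problem of the model corresponds to the critical value $\kappa=0$. The earlier results closest to our subject are the following.

\begin{itemize}
\item
Sklyanin \cite{skl87} separated the variables in the rational model, using the zeros of a nilpotent current. Frenkel \cite{frenkel} related this to the geometric Langlands correspondence. The method was carried over to the Gaudin--Calogero model in \cite{efr,fel-sch}.

\item
For the XYZ Gaudin model, Sklyanin and Takebe found a Bethe Ansatz \cite{st96} and classical separated variables \cite{st}. In \cite{st} they also gave a compatible system of equations for the kernel of a quantum separating operator. For $N>1$ the kernel itself, the contour and the action on the space of states were left open.

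\item
Off the critical level, Sklyanin's variables turn the rational KZ equations into Belavin--Polyakov--Zamolodchikov (BPZ) equations \cite{stoy,rib-tes}. Hikida and Schomerus \cite{hik-sch} obtained the same relation for Bernard's equations on the torus, which belong to the Gaudin--Calogero model. For the recent geometric theory in higher genus see \cite{choi-xu} and the references there.

\item
On the sphere, Virasoro blocks also arise by restricting KZ solutions to special values of the spin variables \cite{fgpp,gan-pet}.
\end{itemize}

Our purpose is to replace the formal operator of \cite{st} by an explicit operator on the space of states, to extend it to all $\kappa$, and to invert it. The main result is Theorem~\ref{main}. It says that the original and the separated equations have isomorphic solution spaces whenever $\kappa$ is non-resonant. For finite-dimensional representations this excludes only the weights of the space of states. At resonant $\kappa$ the intertwining property still holds, and for these representations so does injectivity if $\kappa\le1$, but we do not describe the image there. This reservation applies to $\kappa=0$ when the total spin is an integer.

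We take the nilpotent current from \cite{st}. The Laplace transform and the theta-function prefactor are modelled on \cite{frenkel,stoy,rib-tes,hik-sch}. The current has $N+1$ zeros, one of which is frozen in \cite{st}. We keep all of them as variables. The additional separated equation then determines the image of the operator, through the residue identity (\ref{residue}).

Section~\ref{model} fixes the equations and the spaces of states. Section~\ref{currents} contains the gauge transformation, the commutation relations and the separated coordinates. The separating operator is constructed and inverted in Section~\ref{general}. Section~\ref{special} treats the critical level and the case of spin $1/2$. The identities for elliptic functions are collected in the Appendix.

\section{Description of the model}
\label{model}

The functions $\theta,\rho,\phi,w_\alpha$ are defined in the Appendix. Let $w(z)$ be the linear operator on $sl_2$ which multiplies the Pauli matrix $\sigma^\alpha$ by $w_\alpha(z)$. It is odd in $z$ and symmetric for the form $(X,Y)=\operatorname{tr}XY$. Let $z_1,\dots,z_N$ be distinct modulo $\mathbb Z+\tau\mathbb Z$, and write $X_n$ for the copy of $X\in sl_2$ at the $n$-th site. By (\ref{cybe}) the currents
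\[
 J_X(u)=\sum_{n=1}^N\bigl(w(u-z_n)X\bigr)_n
\]
satisfy
\begin{equation}
 [J_X(u),J_Y(v)]=J_{[X,\,w(v-u)Y]}(u)+J_{[w(u-v)X,\,Y]}(v).
\label{JJ}
\end{equation}
In representations of spins $\ell_n$ the commuting Hamiltonians \cite{st} are given by
\[
 \hat\tau(u)=\frac14\sum_\alpha J_{\sigma^\alpha}(u)^2
 =\sum_n\ell_n(\ell_n+1)\wp(u-z_n)+\sum_nH_n\rho(u-z_n)+H_0 .
\]
By (\ref{add}),
\begin{align*}
 H_n&=\frac12\sum_{k\ne n}\sum_\alpha w_\alpha(z_n-z_k)\,\sigma^\alpha_n\sigma^\alpha_k,
 \qquad H_1+\dots+H_N=0,\\
 H_0&=\frac12\sum_{n<k}\sum_\alpha(\rho w_\alpha+w_\alpha')(z_n-z_k)\,\sigma^\alpha_n\sigma^\alpha_k
 -\frac14\sum_{n,\alpha}\varpi_\alpha(\sigma^\alpha_n)^2 .
\end{align*}

Fix constants $\kappa,\lambda_0,\dots,\lambda_N$ with $\lambda_1+\dots+\lambda_N=0$. We study the system
\begin{equation}
 S_0\Psi=S_1\Psi=\dots=S_N\Psi=0,
\label{KZ}
\end{equation}
\[
 S_0=H_0-\lambda_0-2\pi i\kappa\,\partial_\tau,\qquad
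 S_n=H_n-\lambda_n-\kappa\,\partial_{z_n}.
\]
For $\kappa=0$ this is the spectral problem. In that case $z$ and $\tau$ may be kept fixed throughout, since their derivatives enter the equations only with the factor $\kappa$. For $\kappa\ne0$ and $\lambda=0$ it is the elliptic KZ system. Its compatibility follows from the commutativity of the Hamiltonians and (\ref{heat-w}). We put
\begin{gather*}
 U(u)=\sum_n\bigl(\ell_n(\ell_n+1)\wp(u-z_n)+\lambda_n\rho(u-z_n)\bigr)+\lambda_0,\\
 \cL(u)=2\pi i\,\partial_\tau+\sum_n\rho(u-z_n)\partial_{z_n},\\
 S(u)=\hat\tau(u)-U(u)-\kappa\cL(u)=S_0+\sum_n\rho(u-z_n)S_n .
\end{gather*}

Let $m_n=2\ell_n$ and $M=\sum_nm_n$. The standard basis $e,h,f$ of $sl_2$ acts by
\[
 e_n=y_n^2\partial_{y_n}-m_ny_n,\qquad h_n=2y_n\partial_{y_n}-m_n,\qquad f_n=-\partial_{y_n}.
\]
We consider two spaces of states $V$.
\begin{itemize}
\item[(F)]
All $m_n$ are non-negative integers, and $V$ consists of the polynomials of degree at most $m_n$ in each $y_n$. This is the setting of \cite{st}.
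\item[(G)]
No $m_n$ is a non-negative integer, and $V$ consists of the germs of holomorphic functions at a point $y^\circ$, specified in Section~\ref{gauge}.
\end{itemize}
We call $\kappa$ {\em resonant\/} if $\kappa=M-2d$ for an integer $d$, where $0\le d\le M$ in case (F) and $d\ge0$ in case (G).

For a multi-index $k$ put $\nu^k=\prod_ne_n^{k_n}\cdot1=\prod_n(-m_n)_{k_n}y_n^{k_n}$, where $(s)_d=s(s+1)\cdots(s+d-1)$. Then
\begin{equation}
 e_n=\nu_n,\qquad h_n=2\nu_n\partial_{\nu_n}-m_n,\qquad
 f_n=m_n\partial_{\nu_n}-\nu_n\partial_{\nu_n}^2 .
\label{verma}
\end{equation}
In case (F) let $W$ be the polynomial ring $\mathbb C[\nu]$ with the action (\ref{verma}). The ideal $I=(\nu_1^{m_1+1},\dots,\nu_N^{m_N+1})$ is a submodule, and $V=W/I$. In case (G) let $W$ be the space of germs at $y=0$, and let $I=0$.

\section{Twisted currents and separated coordinates}
\label{currents}

\subsection{Gauge transformation}
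\label{gauge}

Choose $c_\alpha(\tau)$ with $c_\alpha^{-2}=(\varpi_\alpha-\varpi_\beta)(\varpi_\alpha-\varpi_\gamma)$, where $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, and put
\[
 \be(v)=\sum_\alpha c_\alpha w_\alpha(v)\sigma^\alpha .
\]

\begin{lem}
\label{frame}
After a common change of sign of the $c_\alpha$, if necessary, $\be(v)$ is part of an $sl_2$-triple $\be(v),\bh(v),\bff(v)$ such that
\begin{gather}
 \be'=-\bh,\qquad \bh'=2\bff-\tfrac32\wp\,\be,\qquad \bff'=\tfrac34\wp\,\bh,
\label{frame-v}\\
 2\pi i\,\partial_\tau\be=-\rho\,\bh-\rho'\,\be .
\label{frame-tau}
\end{gather}
\end{lem}

{\it Proof.}
The sums $\sum_\alpha c_\alpha^2\varpi_\alpha^s$ equal $0,0,1,0$ for $s=0,1,2,3$. Together with (\ref{w-basic}) this gives
\[
 (\be,\be)=0,\qquad(\be',\be')=2,\qquad(\be'',\be'')=-6\wp .
\]
Thus $\be$ is nilpotent, and $\bh=-\be'$ satisfies $(\bh,\be)=0$ and $(\bh,\bh)=2$. Hence $[\bh,\be]=\pm2\be$, and replacing $\be$ by $-\be$ reverses this sign. We make it positive and complete the triple by $\bff$. Differentiating the constant scalar products of $\be,\bh,\bff$ gives $\bh'=2\bff-2q\be$ and $\bff'=q\bh$ for a function $q$. The equality $(\bh',\bh')=-8q$ yields $q=\frac34\wp$.

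By (\ref{heat-w}), $2\pi i\partial_\tau\be-\rho\be'-\wp\be=\sum_\alpha k_\alpha c_\alpha w_\alpha\sigma^\alpha$ with $k_\alpha$ independent of $v$. The left side is orthogonal to $\be$, so $\sum k_\alpha c_\alpha^2=\sum k_\alpha c_\alpha^2\varpi_\alpha=0$. Therefore the $k_\alpha$ have a common value $k$. Finally $(\partial_\tau\be',\be')=0$ gives $\wp+k=-\rho'$. Q.E.D.

\medskip
Introduce a further variable $a$. We abbreviate $\be_u=\be(u-a)$, and likewise $\bh_u,\bff_u,\wp_u$, and we put
\[
 Z=Z(u,v)=\rho(u-v)-\rho(u-a)+\rho(v-a)=-Z(v,u).
\]
Then
\begin{equation}
\begin{aligned}
 w(u-v)\be_u&=Z\be_v-\bh_v,\\
 w(u-v)\bh_u&=2\bff_v+Z\bh_v-(\wp_u+\tfrac12\wp_v)\be_v,\\
 w(u-v)\bff_u&\equiv Z\bff_v+(\tfrac12\wp_v+\tfrac14\wp_u)\bh_v\pmod{\mathbb C\be_v}.
\end{aligned}
\label{w-frame}
\end{equation}
The first line is (\ref{add}), and the second is its derivative in $a$. The third follows from the first two, because $(w(u-v)\bff_u,X)=-(\bff_u,w(v-u)X)$.

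Define the twisted currents
\[
 A(u)=\tfrac12J_{\bh_u}(u),\qquad B(u)=J_{\be_u}(u),\qquad C(u)=J_{\bff_u}(u).
\]
Up to a scalar factor and the choice of the signs of the $c_\alpha$, $B(u)$ is the operator $\widetilde B(u;\tilde u)$ of \cite{st} with $\tilde u=-a$. Writing $\nabla=\partial_a$, we also define
\begin{equation}
 P(u)=A(u)+\nabla,\qquad Q(u)=\cL(u)+\rho(u-a)\nabla-C(u).
\label{PQ}
\end{equation}

From now on all functions of $(a,z,\tau)$ are germs at a fixed base point, at which $a,z_1,\dots,z_N$ are distinct modulo the lattice. Choose locally $g(v)\in SL_2$, holomorphic in $v$ and $\tau$, which conjugates $e,h,f$ into $\be(v),\bh(v),\bff(v)$. Put
\[
 \bg=g(z_1-a)\otimes\dots\otimes g(z_N-a),\qquad\Phi=\bg^{-1}\Psi .
\]
In case (G), $\bg$ acts by M\"obius substitutions with a local branch of the multiplier. We let $y_n^\circ$ be the zero of the vector field $\be(z_n-a)$ at the base point, which is chosen so that these zeros are finite. Then $\Phi$ is a germ at $y=0$.

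The conjugation $Y\mapsto\bg^{-1}Y\bg$ is an automorphism of the algebra of differential operators in $(a,z,\tau)$ with coefficients in $U(sl_2)^{\otimes N}$. We keep the symbols $A,B,C,P,Q,S,\cL,\hat\tau,\nabla$ for the conjugated operators, and let them act on $W$-valued functions. By Lemma~\ref{frame} the conjugation gives
\begin{equation}
\begin{aligned}
 \nabla&=\partial_a-\sum_n(f_n+\tfrac34\wp_{z_n}e_n),\\
 \partial_{z_n}&\mapsto\partial_{z_n}+f_n+\tfrac34\wp_{z_n}e_n,\\
 2\pi i\,\partial_\tau&\mapsto2\pi i\,\partial_\tau+\sum_n\rho(z_n-a)f_n+\cdots,
\end{aligned}
\label{connection}
\end{equation}
where the dots stand for a linear combination of the $h_n$ and $e_n$. With $Z_n=Z(u,z_n)$, formulas (\ref{w-frame}) give
\begin{equation}
\begin{gathered}
 B(u)=\sum_n(Z_ne_n-h_n),\qquad C(u)=\sum_nZ_nf_n+\cdots,\\
 2A(u)=\sum_n\bigl(2f_n+Z_nh_n-(\wp_u+\tfrac12\wp_{z_n})e_n\bigr).
\end{gathered}
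\label{ABC}
\end{equation}
The generators $f_n$ cancel in (\ref{PQ}). Hence $B(u)$, $P(u)$ and $Q(u)$ belong to the Lie algebra $\mathfrak b$ of operators
\begin{equation}
 Y=Y_0+\sum_n(s_nh_n+t_ne_n),
\label{Y}
\end{equation}
where $Y_0$ is a vector field and $s_n,t_n$ are functions of $(a,z,\tau)$.

\subsection{Commutation relations}

A prime on an operator denotes the derivative in the spectral parameter.

\begin{prop}
\label{relations}
The following identities hold:
\begin{align}
 [P(u),B(v)]&=Z(u,v)\bigl(B(v)-B(u)\bigr),
\label{PB}\\
 [Q(u),B(v)]&=-\rho(u-v)B'(v)+\bigl(\wp(u-v)+\tfrac12\wp_u\bigr)\bigl(B(u)-B(v)\bigr).
\label{QB}
\end{align}
Moreover, the operator
\[
 R(u)=P(u)^2+P'(u)+\bigl(B(u)-\kappa\bigr)C(u)-\kappa Q(u)-U(u)
\]
satisfies
\begin{equation}
 R(u)=S(u)+\bigl(2A(u)+\nabla-\kappa\rho(u-a)\bigr)\nabla .
\label{miura}
\end{equation}
\end{prop}

{\it Proof.}
We compute before the conjugation, where $\nabla=\partial_a$. From (\ref{frame-v}), (\ref{JJ}) and (\ref{w-frame}),
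\begin{align*}
 [\nabla,B(v)]&=2A(v),\\
 [A(u),B(v)]&=Z\bigl(B(v)-B(u)\bigr)-2A(v),\\
 [C(u),B(v)]&=2Z\bigl(A(u)-A(v)\bigr)-2C(u)+(\wp_v+\tfrac12\wp_u)B(v).
\end{align*}
The first two lines give (\ref{PB}).

To find $[\cL(u),B(v)]$ we apply (\ref{ward-w}) to $w(v-z_n)$ and (\ref{frame-tau}) to $\be_v$. The terms which arise are evaluated by
\begin{gather*}
 \sum_n\bigl(w'(v-z_n)\be_v\bigr)_n=B'(v)+2A(v),\\
 w'(v-u)\be_v=\partial_u(Z\be_u+\bh_u)
 =2\bff_u-Z\bh_u-\bigl(\wp(u-v)+\tfrac12\wp_u\bigr)\be_u .
\end{gather*}
The result is
\begin{align*}
 [\cL(u),B(v)]={}&-\rho(u-v)B'(v)-2\bigl(\rho(u-v)+\rho(v-a)\bigr)A(v)
 +2ZA(u)-2C(u)\\
 &+\bigl(\wp(u-v)+\tfrac12\wp_u\bigr)B(u)+\bigl(\wp_v-\wp(u-v)\bigr)B(v).
\end{align*}
In $[Q(u),B(v)]$ all terms containing $A$ or $C$ cancel, and (\ref{QB}) remains.

Since $w_\alpha w_\beta=-w_\gamma'$, at equal arguments we have
\[
 [B,C]=-\sum_n\bigl(w'(u-z_n)\bh_u\bigr)_n=-2\bigl(A'+[\nabla,A]\bigr).
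\]
Therefore $\hat\tau=A^2+\frac12(BC+CB)=A^2+BC+A'+[\nabla,A]$, that is,
\[
 P^2+P'+BC=\hat\tau+(2A+\nabla)\nabla .
\]
Together with $C+Q=\cL+\rho(u-a)\nabla$ this proves (\ref{miura}). Q.E.D.

\subsection{Separated coordinates}

Given $x_0,\dots,x_N$, put
\[
 a=\sum_{j=0}^Nx_j-\sum_{n=1}^Nz_n,\qquad\eps_n=x_n-z_n,\qquad
 \Pi(v)=\frac{\prod_{j=0}^N\theta(v-x_j)}{\theta(v-a)\prod_{n=1}^N\theta(v-z_n)} .
\]
The function $\Pi$ is elliptic, with at most simple poles at $a$ and the $z_n$. It equals $1$ when $\eps=0$. For small $\eps$ there are therefore unique $\Omega,\mu_1,\dots,\mu_N$ such that
\begin{equation}
 b(v):=1-\sum_n\mu_nZ(v,z_n)=\Omega\,\Pi(v).
\label{b}
\end{equation}
Here $\Omega=1+O(\eps)$, and the residue at $z_n$ shows that $\mu_n=\eps_n(1+O(\eps))$. Thus $(a,\mu,z,\tau)$ and $(x,z,\tau)$ are two systems of coordinates near $\eps=0$. We write $\partial_j=\partial/\partial x_j$ and
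\[
 \Theta=\frac{\prod_{i<j}\theta(x_i-x_j)\prod_{n<k}\theta(z_n-z_k)}{\prod_{j,n}\theta(x_j-z_n)} .
\]

\section{Separation of variables: general case}
\label{general}

\subsection{Kernel function}

Put $\beta=(\kappa-M)/2$ and define a linear map $\Lambda$ on $W$ by
\[
 \Lambda\nu^k=(\beta)_{|k|}\,(2\mu)^k .
\]
In case (G) it multiplies the $k$-th Taylor coefficient by $2^{|k|}(\beta)_{|k|}/\prod_n(-m_n)_{k_n}$. This factor grows at most exponentially, and so does its inverse if $\kappa$ is non-resonant. Hence $\Lambda$, and in the non-resonant case $\Lambda^{-1}$, preserves convergence. The {\em separating operator\/} $K$ is defined by
\begin{equation}
 K\Psi=\tK\,\bg^{-1}\Psi,\qquad
 \tK=(\Omega\Theta)^{\kappa/2}\prod_n\mu_n^{-\ell_n}\;\Lambda ,
\label{K}
\end{equation}
the result being regarded as a function of $(x,z,\tau)$.

Let $\cO$ be the ring of holomorphic germs in $(x,z,\tau)$ at the point $\eps=0$ over the base point. Put
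\[
 r_n=-\ell_n-\kappa/2,\qquad\eps^r=\prod_n\eps_n^{r_n},\qquad\cF=\eps^r\cO .
\]
Let $\cI=\sum_n\eps_n^{m_n+1}\cF$ in case (F), and $\cI=0$ in case (G). The functions $\Theta\prod_n\eps_n$ and $\mu_n/\eps_n$ are units of $\cO$. Hence $\tK$ sends $W$-valued germs to $\cF$ and $I$-valued germs to $\cI$, so $K$ takes values in $\cF/\cI$. If $\kappa$ is non-resonant, none of the factors $(\beta)_{|k|}$ which occur on $W/I$ vanishes. In that case
\begin{equation}
 \tK:\ \{\text{$W/I$-valued germs in $(a,z,\tau)$}\}\longrightarrow\cF/\cI
 \quad\text{is bijective.}
\label{bij}
\end{equation}

In case (F), formula (\ref{K}) is a finite sum. For generic spins it is an integral. Let $\Delta$ be the regularization of the simplex $\{s_n>0,\ \sum s_n<1\}$; see \cite[\S3.2]{aom-kit}. This is a compact twisted cycle which avoids the hyperplanes $s_n=0$ and $\sum s_n=1$. For non-integer exponents Dirichlet's integral over $\Delta$ has its usual value.

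\begin{prop}
If none of $m_1,\dots,m_N,\beta,\beta+M$ is an integer, then
\[
 \Lambda\Phi=\frac{\Gamma(1-\beta)}{\Gamma(1-\beta-M-N)\prod_n\Gamma(m_n+1)}
 \int_\Delta\frac{\prod_ns_n^{m_n}}{(1-\sum_ns_n)^{\beta+M+N}}\,
 \Phi\Bigl(\frac{2\mu_1}{s_1},\dots,\frac{2\mu_N}{s_N}\Bigr)ds .
\]
In the variables $y_n=2\mu_n/s_n$ the kernel of $\tK$ is therefore a constant multiple of
\[
 (\Omega\Theta)^{\kappa/2}\prod_n\frac{\mu_n^{\ell_n+1}}{y_n^{2\ell_n+2}}\,
 \Bigl(1-\sum_n\frac{2\mu_n}{y_n}\Bigr)^{-N-(M+\kappa)/2}.
\]
\end{prop}

{\it Proof.}
For small $\mu$ the Taylor series of $\Phi$ converges uniformly on $\Delta$. For $\Phi=y^k$ the right side equals
\[
 (2\mu)^k\,\frac{\Gamma(1-\beta)}{\Gamma(1-\beta-|k|)}\prod_n\frac{\Gamma(m_n+1-k_n)}{\Gamma(m_n+1)}
 =\frac{(\beta)_{|k|}(2\mu)^k}{\prod_n(-m_n)_{k_n}}=\Lambda y^k .
\]
Q.E.D.

\subsection{Separated equations and inversion}

For $j=0,\dots,N$ define
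\begin{align}
 \cL_j&=2\pi i\,\partial_\tau+\sum_{i\ne j}\rho(x_j-x_i)\partial_i+\sum_n\rho(x_j-z_n)\partial_{z_n},
\nonumber\\
 D_j&=\partial_j^2-U(x_j)-\kappa\Bigl(\cL_j+\frac{3\kappa-2}4\sum_{i\ne j}\wp(x_j-x_i)
 +\frac{2-\kappa}4\sum_n\wp(x_j-z_n)\Bigr),
\label{D}
\end{align}
and let $\cT=\sum_j\partial_j+\sum_n\partial_{z_n}$. For $\kappa=0$ the operator $D_j$ involves $x_j$ alone. For $\kappa\ne0$ and $\lambda=0$ it is the BPZ operator on the torus \cite{egu-oog} for a level two degenerate field at $x_j$, with central charge $13-6\kappa-6/\kappa$. The blocks are here normalized by a power of $\eta(\tau)$. The {\em separated equations\/} for $G\in\cF/\cI$ are
\begin{equation}
 D_0G=0,\qquad\eps_nD_nG=0\quad(n=1,\dots,N),\qquad\kappa\cT G=0 .
\label{sep}
\end{equation}
They are well defined by Lemma~\ref{frobenius} below.

\begin{thm}
\label{main}
Let $V$ be as in {\rm(F)} or {\rm(G)}.
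\begin{enumerate}
\item[\rm(i)]
For every $\kappa$, the operator $K$ maps solutions of (\ref{KZ}) to solutions of (\ref{sep}).
\item[\rm(ii)]
If $\kappa$ is non-resonant, $K$ is a bijection between the two solution spaces. Its inverse is
\begin{equation}
 \Psi=\bg\sum_k\frac{\nu^k}{2^{|k|}(\beta)_{|k|}}
 \oint(\Omega\Theta)^{-\kappa/2}\,G\,\prod_n\frac{\mu_n^{\ell_n-k_n-1}d\mu_n}{2\pi i}.
\label{inverse}
\end{equation}
The integral is over a small torus at fixed $(a,z,\tau)$, the sum is restricted to $k_n\le m_n$ in case {\rm(F)}, and the result does not depend on $a$.
\item[\rm(iii)]
In case {\rm(F)}, $K$ is also injective for every resonant $\kappa\le1$. In particular, at $\kappa=0$ it is injective for all spins.
\end{enumerate}
\end{thm}

The proof uses three lemmas.

\begin{lem}
\label{frobenius}
For $F\in\cO$ and any multi-index $k$,
\begin{gather*}
 D_0(\eps^{r+k}F)\in\eps^{r+k}\cO,\\
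 \eps_nD_n(\eps^{r+k}F)\in k_n(k_n-m_n-1)\,\eps_n^{-1}\eps^{r+k}F+\eps^{r+k}\cO .
\end{gather*}
The operators in (\ref{sep}) preserve $\cF$ and $\cI$.
\end{lem}

{\it Proof.}
Pass to the coordinates $(x_0,\eps,z,\tau)$, so that $\partial_n$ becomes $\partial_{\eps_n}$ and $\partial_{z_n}$ becomes $\partial_{z_n}-\partial_{\eps_n}$. For $j\ne n$, the derivative $\partial_{\eps_n}$ enters $D_j$ only through
\begin{equation}
 -\kappa\bigl(\rho(x_j-x_n)-\rho(x_j-z_n)\bigr)\partial_{\eps_n}
 =-\kappa\bigl(\wp(x_j-z_n)+c_0+O(\eps_n)\bigr)\eps_n\partial_{\eps_n}.
\label{far}
\end{equation}
The coefficients of $D_0$ are regular. The terms of $D_n$ which are singular or contain $\partial_{\eps_n}$ are
\begin{equation}
 \partial_{\eps_n}^2+\rho(\eps_n)(\kappa\partial_{\eps_n}-\kappa\partial_{z_n}-\lambda_n)
 -\Bigl(\ell_n(\ell_n+1)+\frac{\kappa(2-\kappa)}4\Bigr)\wp(\eps_n).
\label{near}
\end{equation}
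The indicial polynomial of (\ref{near}) takes the value $k_n(k_n-m_n-1)$ at $r_n+k_n$. This proves the two formulas. The last statement follows because this value vanishes for $k_n=0$ and $k_n=m_n+1$, and because $\cT\eps_n=0$. Q.E.D.

\medskip
In the next two lemmas we fix $j$ and write $x=x_j$. The letter $p$ runs over the $2N$ points $x_i$ ($i\ne j$) and $z_n$. These carry signs $\chi_p=1$ and $\chi_p=-1$ respectively, so that $\sum_p\chi_p=0$. Put
\[
 \omega_j=\partial_j\log\Theta=\sum_p\chi_p\,\rho(x-p),\qquad K_1=\Theta^{-\kappa/2}\tK .
\]
We compute where all the points $x_i,z_n,a$ are distinct. The substitution $u=x$ is made after the operators have been applied.

\begin{lem}
\label{fields}
For every $W$-valued germ $\Phi(a,z,\tau)$,
\begin{align*}
 K_1\bigl(B(u)-\kappa\bigr)\Phi&=-2b(u)\,\Omega^{\kappa/2}
 \Bigl(\sum_n\mu_n\partial_{\mu_n}+\frac\kappa2\Bigr)\Omega^{-\kappa/2}K_1\Phi,\\
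 K_1P(u)\Phi\big|_{u=x}&=\Bigl(\partial_j+\frac\kappa2\rho(x-a)\Bigr)K_1\Phi,\\
 K_1Q(u)\Phi\big|_{u=x}&=\Bigl(\cV_j+\frac\kappa4\rho(x-a)^2-\frac\kappa2\sum_p\chi_p\phi(x-p)\Bigr)K_1\Phi,
\end{align*}
where $\cV_j=\cL_j-(\omega_j-\rho(x-a))\partial_j$.
\end{lem}

{\it Proof.}
Let $\cN=\sum_n\mu_n\partial_{\mu_n}$ and $K_0=\prod_n\mu_n^{-\ell_n}\Lambda$. By (\ref{verma}) and the definition of $\Lambda$,
\[
 K_0h_n=2\mu_n\partial_{\mu_n}K_0,\qquad K_0e_n=2\mu_n(\cN+\kappa/2)K_0 .
\]
For $Y$ as in (\ref{Y}) we thus have $K_0Y=(\xi_Y+\frac\kappa2\gamma_Y)K_0$, where
\[
 \gamma_Y=2\sum_nt_n\mu_n,\qquad\xi_Y=Y_0+2\sum_ns_n\mu_n\partial_{\mu_n}+\gamma_Y\cN .
\]
In particular $\xi_{B(v)}=-2b(v)\cN$ and $\gamma_{B(v)}=2-2b(v)$, which gives the first formula.

The map $Y\mapsto\xi_Y$ is a homomorphism from $\mathfrak b$ to vector fields, and $[\xi_Y,\cN]=-\gamma_Y\cN$. Apply it to (\ref{PB}) and (\ref{QB}), and then put $u=x$ in the coefficients. Denote the resulting fields and functions by $\xi_P,\gamma_P,\xi_Q,\gamma_Q$. Since $b(x)=0$, we obtain
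\begin{equation}
\begin{aligned}
 \xi_P\log b(v)&=\gamma_P+Z(x,v),\\
 \xi_Q\log b(v)&=\gamma_Q-\rho(x-v)\frac{\Pi'(v)}{\Pi(v)}-\wp(x-v)-\tfrac12\wp(x-a).
\end{aligned}
\label{xi-b}
\end{equation}

We compare this with the action of $\partial_j$ and $\cV_j$. First,
\begin{equation}
 \partial_j\log\Pi(v)=Z(x,v)+\rho(x-a).
\label{d-Pi}
\end{equation}
Let $\sum^+$ denote the sum over $p$ with the point $p=a$ included, where $\chi_a=-1$. Then $\cV_jp=\rho(x-p)$ for all these points, $\cV_jx=-\sum^+\chi_p\rho(x-p)$, and $\sum^+\chi_p=-1$. By (\ref{heat}),
\begin{align*}
 \cV_j\log\Pi(v)+\rho(x-v)\frac{\Pi'(v)}{\Pi(v)}
 ={}&\rho(v-x){\sum}^+\chi_p\rho(x-p)+\phi(v-x)-\rho(v-x)^2\\
 &+{\sum}^+\chi_p\Bigl[\rho(v-p)\bigl(\rho(x-v)-\rho(x-p)\bigr)+\phi(v-p)\Bigr].
\end{align*}
Applying (\ref{three}) to each bracket we get
\begin{equation}
 \cV_j\log\Pi(v)=-\rho(x-v)\frac{\Pi'(v)}{\Pi(v)}-\wp(x-v)-{\sum}^+\chi_p\phi(x-p).
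\label{V-Pi}
\end{equation}

Let $\xi$ be $\xi_P-\partial_j$ or $\xi_Q-\cV_j$. It annihilates $z$ and $\tau$. By (\ref{xi-b})--(\ref{V-Pi}), $\xi\log\Pi(v)$ does not depend on $v$. Its residue at $v=x_i$ is $-\xi x_i$, so $\xi=0$. As $b=\Omega\Pi$, the same formulas now give
\begin{align*}
 \gamma_P-\partial_j\log\Omega&=\rho(x-a),\\
 \gamma_Q-\cV_j\log\Omega&=\tfrac12\wp(x-a)-{\sum}^+\chi_p\phi(x-p)
 =\tfrac12\rho(x-a)^2-\sum_p\chi_p\phi(x-p).
\end{align*}
Since $K_1=\Omega^{\kappa/2}K_0$, the other two formulas follow. Q.E.D.

\medskip
At $\kappa=0$ the first two formulas say that, on states independent of $a$, the current $B(x_j)$ becomes $0$ and $A(x_j)$ becomes $\partial_j$. These are the counterparts, in our gauge, of the equations imposed on the kernel in \cite{st}.

\begin{lem}
\label{intertwine}
For every $W$-valued germ $\Phi(a,z,\tau)$,
\begin{align}
 D_j\tK\Phi&=\tK R(u)\Phi\big|_{u=x_j}
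\label{DR}\\
 &=\tK S_0\Phi+\sum_n\rho(x_j-z_n)\tK S_n\Phi
 +(2\partial_j-\kappa\omega_j)\tK\nabla\Phi-\tK\nabla^2\Phi .
\label{DS}
\end{align}
\end{lem}

{\it Proof.}
Apply $\partial_j+\frac\kappa2\rho(x-a)$ to the second formula of Lemma~\ref{fields}. On the left, $\partial_j$ also differentiates the substituted argument $u=x$, and this produces $P'$. Hence
\[
 K_1\bigl(P(u)^2+P'(u)\bigr)\Phi\big|_{u=x}=\Bigl(\partial_j+\frac\kappa2\rho(x-a)\Bigr)^2K_1\Phi .
\]
The term $(B-\kappa)C$ of $R$ contributes nothing, since $b(x)=0$. Note that $\partial_j(x-a)=0$. After $\kappa Q$ is subtracted, all terms containing $a$ cancel:
\begin{equation}
 K_1R(u)\Phi\big|_{u=x}=
 \Bigl(\partial_j^2+\kappa\omega_j\partial_j-\kappa\cL_j
 +\frac{\kappa^2}2\sum_p\chi_p\phi(x-p)-U(x)\Bigr)K_1\Phi .
\label{K1R}
\end{equation}

It remains to conjugate by $\Theta^{\kappa/2}$. By (\ref{heat}) and (\ref{three}),
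\begin{align*}
 \cL_j\log\theta(p-q)&=\rho(x-p)\rho(x-q)-\phi(x-p)-\phi(x-q),\\
 \cL_j\log\theta(x-p)&=-\phi(x-p)-\wp(x-p).
\end{align*}
These factors occur in $\Theta$ with exponents $\chi_p\chi_q$ and $\chi_p$. Using $\sum_p\chi_p=0$ we find
\begin{align*}
 \cL_j\log\Theta&=\tfrac12\omega_j^2-\sum_p(\chi_p+\tfrac12)\wp(x-p)-\sum_p\chi_p\phi(x-p),\\
 \partial_j\omega_j&=-\sum_p\chi_p\wp(x-p).
\end{align*}
The conjugate of the operator in (\ref{K1R}) is therefore
\begin{align*}
 &\partial_j^2-\kappa\cL_j-U(x)-\frac\kappa2(\partial_j\omega_j)-\frac{\kappa^2}4\omega_j^2
 +\frac{\kappa^2}2\Bigl((\cL_j\log\Theta)+\sum_p\chi_p\phi(x-p)\Bigr)\\
 &\qquad=\partial_j^2-\kappa\cL_j-U(x)
 +\sum_p\Bigl(\frac{\kappa-\kappa^2}2\chi_p-\frac{\kappa^2}4\Bigr)\wp(x-p)=D_j .
\end{align*}
This is (\ref{DR}). To get (\ref{DS}), insert (\ref{miura}), write $2A+\nabla=2P-\nabla$, and use Lemma~\ref{fields} once more. Q.E.D.

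\medskip
{\it Proof of Theorem~\ref{main}.}
A common translation of all $x_j$ and $z_n$ translates $a$ and leaves $\mu,\Omega,\Theta$ unchanged. Together with (\ref{connection}) this gives
\begin{equation}
 \cT\tK=\tK\Bigl(\partial_a+\sum_n\partial_{z_n}\Bigr),\qquad
 \sum_{n=1}^NS_n-\kappa\nabla=-\kappa\Bigl(\partial_a+\sum_n\partial_{z_n}\Bigr).
\label{transl}
\end{equation}
A $W$-valued germ $\Phi$ represents $\bg^{-1}\Psi$ for a solution $\Psi(z,\tau)$ of (\ref{KZ}) if and only if
\begin{equation}
 \nabla\Phi,\ S_0\Phi,\ \dots,\ S_N\Phi\quad\text{take values in }I .
\label{goal}
\end{equation}

(i) The operators $2\partial_0-\kappa\omega_0$ and $\eps_n(2\partial_n-\kappa\omega_n)$ preserve $\cI$. The functions $\rho(x_0-z_k)$ and $\eps_n\rho(x_n-z_k)$ belong to $\cO$. Hence (\ref{goal}) implies (\ref{sep}), by (\ref{DS}) and (\ref{transl}).

(ii) Injectivity follows from (\ref{bij}). Let $G$ solve (\ref{sep}). By (\ref{bij}) we may represent it as $\tK\Phi$, where in case (F) only monomials $\nu^k$ with all $k_n\le m_n$ occur in $\Phi$. Then $\bg\Phi$ is the right side of (\ref{inverse}), and we have to prove (\ref{goal}).

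By (\ref{bij}), (\ref{transl}) and the choice of the representative, the equation $\kappa\cT G=0$ gives $\sum_{n\ge1}S_n\Phi=\kappa\nabla\Phi$ in $W$. By (\ref{miura}) and (\ref{ABC}) the function
\[
 \mathcal R(u)=\tK R(u)\Phi
\]
is therefore elliptic in $u$. It has at most simple poles at the $z_n$, at most a double pole at $a$, and no other poles. We have $\Lambda e_n=\mu_n\Lambda(\kappa+\sum_kh_k)$, so near $u=a$
\[
 \mathcal R(u)=-\frac{\sum_n\mu_n}{(u-a)^2}\,\tK\Bigl(\kappa+\sum_nh_n\Bigr)\nabla\Phi
 +O\Bigl(\frac1{u-a}\Bigr),\qquad
 b(u)=\frac{\sum_n\mu_n}{u-a}+O(1).
\]
For generic $x_0,\dots,x_N$ the elliptic function $\mathcal R/b$ has at most simple poles at $a$ and the $x_j$, and is regular elsewhere. Its residues add up to zero. By (\ref{DR}) this means
\begin{equation}
 \tK\Bigl(\kappa+\sum_nh_n\Bigr)\nabla\Phi=\sum_{j=0}^N\frac{D_j\tK\Phi}{b'(x_j)} .
\label{residue}
\end{equation}
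The function
\[
 \frac1{b'(x_j)}=\frac{\theta(x_j-a)\prod_n\theta(x_j-z_n)}{\Omega\,\theta'(0)\prod_{i\ne j}\theta(x_j-x_i)}
\]
belongs to $\cO$, and is divisible by $\eps_j$ if $j\ge1$. So the right side of (\ref{residue}) lies in $\cI$. In degree $d$ the operator $\kappa+\sum h_n$ is multiplication by $\kappa-M+2d$, which does not vanish on $W/I$ because $\kappa$ is non-resonant. By (\ref{bij}), $\nabla\Phi$ takes values in $I$.

Now (\ref{DS}) and (\ref{sep}) give, modulo $\cI$,
\[
 \tK S_0\Phi+\sum_{k=1}^N\rho(x_0-z_k)\tK S_k\Phi\equiv0,\qquad
 \eps_n\tK S_0\Phi+\sum_{k=1}^N\eps_n\rho(x_n-z_k)\tK S_k\Phi\equiv0 .
\]
The matrix of this system has entries in $\cO$ and is unitriangular at $\eps=0$. It is thus invertible over $\cO$, and all the $\tK S_k\Phi$, $0\le k\le N$, lie in $\cI$. By (\ref{bij}) this proves (\ref{goal}).

(iii) Let $\kappa=M-2d\le1$ and $K\Psi=0$. Denote by $\Phi_s$ the component of degree $s$ of the $V$-valued function $\bg^{-1}\Psi$. Since $(\beta)_s=(-d)_s\ne0$ for $s\le d$, we have $\Phi_0=\dots=\Phi_d=0$. The equation $\nabla\Phi=0$ reads
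\[
 \Bigl(\sum_nf_n\Bigr)\Phi_{s+1}=\partial_a\Phi_s-\frac34\sum_n\wp_{z_n}e_n\Phi_{s-1}.
\]
For $s\ge d$ the weight $2s+2-M$ of $\Phi_{s+1}$ is positive. In a finite-dimensional module $f$ is injective on vectors of positive weight. By induction $\Phi=0$. Q.E.D.

\medskip
The restrictions on $\kappa$ cannot simply be dropped. For $\kappa=M$ the operator $K$ retains only $\Phi_0$. Up to a fixed factor, $\Phi_0$ is the value of $\Psi$ at the zeros $y_n(a)$ of the fields $\be(z_n-a)$. Each $y_n(a)$ is an elliptic function of order $2$ with periods $2$ and $2\tau$. So in case (F) with $M>0$ the rank of $K$ on $V$ is at most $2M$, and there is a kernel as soon as $\dim V>2M$. A failure of surjectivity appears in Section~\ref{critical}.

\section{Separation of variables: special cases}
\label{special}

\subsection{Reduction to one function}

Define
\begin{equation}
 \psi(x;z,\tau)=\eta(\tau)^M\,(\bg^{-1}\Psi)\big|_{y=0,\ a=x}.
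\label{psi}
\end{equation}
In case (F) this is the pairing of $\Psi$ with a product of coherent states. The product is a Gaudin analogue of the elliptic spin-helix states of the XYZ chain (see \cite{zkp}), and (\ref{psi}) is a genus one version of the restriction used in \cite{fgpp}. At $\eps=0$ we have $\Theta\prod_n\eps_n=\pm\theta'(0)^{-N}$, and $\theta'(0)$ is a constant multiple of $\eta^2$. Hence
\begin{equation}
 K\Psi={\rm const}\cdot\eta^{2(r_1+\dots+r_N)}\,\eps^r
 \Bigl(\psi(x_0)+\sum_n\eps_n\psi^{(n)}(x_0)+\cdots\Bigr)
\label{expansion}
\end{equation}
with a non-zero constant and some functions $\psi^{(n)}$.

\begin{prop}
\label{one}
If $K$ is injective, a solution $\Psi$ of (\ref{KZ}) is determined by $\psi$.
\end{prop}

{\it Proof.}
Suppose that $\psi=0$ and $G=K\Psi\ne0$. Take a monomial $\eps^{r+k}\notin\cI$ which occurs in $G$ and has minimal $|k|$. Then $k_n\ge1$ for some $n$, and $k_n(k_n-m_n-1)\ne0$. By Lemma~\ref{frobenius} the monomial $\eps_n^{-1}\eps^{r+k}$ occurs in $\eps_nD_nG$. This contradicts (\ref{sep}). Q.E.D.

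\subsection{Case $\kappa=0$}
\label{critical}

Fix $z$ and $\tau$. The separated equation is now the generalized Lam\'e equation
\begin{equation}
 \psi''(x)=U(x)\psi(x).
\label{lame}
\end{equation}
In case (F) it is called {\em log-free\/} if its solutions contain no logarithms at $z_1,\dots,z_N$; see \cite{cww} for the geometry of this condition.

\begin{cor}
Let $V_\lambda\subset V$ be the joint eigenspace of $H_0,\dots,H_N$ with eigenvalues $\lambda_0,\dots,\lambda_N$.
\begin{enumerate}
\item[\rm(i)]
In case {\rm(F)}, $V_\lambda=0$ unless (\ref{lame}) is log-free. If it is log-free, $\Psi\mapsto\psi$ embeds $V_\lambda$ into the solution space of (\ref{lame}). For odd $M$ this embedding is onto.
\item[\rm(ii)]
In case {\rm(G)} with $M\notin2\mathbb Z_{\ge0}$, the map $\Psi\mapsto\psi$ is an isomorphism of $V_\lambda$ onto the solution space of (\ref{lame}), for every $\lambda$.
\end{enumerate}
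In both cases $K\Psi={\rm const}\cdot\psi(x_0)\prod_n\psi_n(x_n)$, where $\psi_n=\eps_n^{-\ell_n}(1+\cdots)$ is a Frobenius solution of (\ref{lame}) at $z_n$.
\end{cor}

{\it Proof.}
Each equation in (\ref{sep}) acts on its own variable. The equation in $x_n$ is the Frobenius recursion. In case (G) it has a unique normalized solution, which converges. In case (F) it determines the coefficients of orders $1,\dots,m_n$, and its last relation modulo $\cI$ is the condition that no logarithm appears. The solutions of (\ref{sep}) are thus exactly the stated products if all the $\psi_n$ exist, and zero otherwise. Now apply Theorem~\ref{main}. Q.E.D.

\medskip
For odd $M$, formula (\ref{inverse}) therefore produces all the eigenvectors. One also sees why $x_0$ has to remain a variable. Restriction to $x_0=\xi$ annihilates, in each eigenspace, the line on which $\psi(\xi)=0$.

For even $M$ the value $\kappa=0$ is resonant, and $K$ need not be onto. If $N=1$ and $\ell_1$ is an integer, (\ref{lame}) is log-free for every $\lambda_0$, whereas $H_0$ has finitely many eigenvalues.

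\subsection{Case $\ell_1=\dots=\ell_N=\frac12$}

Let $\kappa\ne0$ and $\lambda=0$. In this case the result can be stated without truncated series. Put $z_0=x$ and
\[
 \delta_0=\frac{3\kappa}4-\frac12,\qquad\delta_1=\dots=\delta_N=\frac3{4\kappa}-\frac12 .
\]
These are the conformal weights of the degenerate fields of types $(1,2)$ and $(2,1)$. For $j=0,\dots,N$ let
\[
 T_j=2\pi i\,\partial_\tau+\sum_{0\le k\le N,\ k\ne j}
 \bigl(\rho(z_j-z_k)\partial_{z_k}+\delta_k\wp(z_j-z_k)\bigr).
\]
The null-vector equations of these fields, together with translation invariance, are
\begin{equation}
 \partial_{z_0}^2\psi=\kappa T_0\psi,\qquad
 \kappa\,\partial_{z_n}^2\psi=T_n\psi\quad(n=1,\dots,N),\qquad
 \sum_{j=0}^N\partial_{z_j}\psi=0 .
\label{null}
\end{equation}

\begin{thm}
Let $\kappa\ne0$ and $\kappa\notin\{N,N-2,\dots,-N\}$. Then $\Psi\mapsto\psi$ is an isomorphism from the local solutions of the elliptic KZ equations in $(\mathbb C^2)^{\otimes N}$ onto the local holomorphic solutions of (\ref{null}). The latter form a space of dimension $2^N$.
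\end{thm}

{\it Proof.}
Substitute (\ref{expansion}) into (\ref{sep}), and use (\ref{far}) and (\ref{near}). At $\eps_k=0$ the pair of points $x_k,z_k$ contributes
\[
 -\kappa\bigl(\rho(x_j-z_k)\partial_{z_k}+\delta_k\wp(x_j-z_k)+c_0r_k\bigr)
\]
to $D_j$ for $j\ne k$. In $D_n$ the expansion $\rho(\eps)=\eps^{-1}-c_0\eps+\cdots$ supplies one more constant term, $-\kappa c_0r_n$. By (\ref{heat}) the power of $\eta$ in (\ref{expansion}) cancels all these constants.

The leading term of $D_0G=0$ is then the first equation of (\ref{null}), and the leading term of $\cT G=0$ is the last one. In $\eps_nD_nG=0$ put $\eps_k=0$ for $k\ne n$. The two coefficients which survive modulo $\cI$ give
\[
 \psi^{(n)}+\kappa\,\partial_{z_n}\psi=0,\qquad\partial_{z_n}\psi^{(n)}+T_n\psi=0 .
\]
Thus $\psi$ solves (\ref{null}). The KZ system is compatible and has rank $2^N$. By Theorem~\ref{main} and Proposition~\ref{one} we obtain $2^N$ independent solutions of (\ref{null}).

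To see that there are no others, give $\partial_{z_j}$ weight $1$ and $2\pi i\partial_\tau$ weight $2$, with symbols $\xi_j$ and $\xi_\tau$. The principal symbols of (\ref{null}) are
\[
 \xi_0^2-\kappa\xi_\tau,\qquad\kappa\xi_n^2-\xi_\tau,\qquad\xi_0+\dots+\xi_N .
\]
Eliminating $\xi_\tau$ and $\xi_0$ leaves the $N$ quadrics $\kappa^2\xi_n^2-(\xi_1+\dots+\xi_N)^2$ in $N$ variables. A non-trivial common zero would force $\kappa$ to be a sum of $N$ signs $\pm1$, which is excluded. So the quadrics form a complete intersection, and the quotient ring has dimension $2^N$. Choose a basis of it consisting of monomials. By induction on the weight, every derivative of a solution is a combination of the corresponding $2^N$ derivatives, with holomorphic coefficients independent of the solution. A germ of a solution is therefore determined by $2^N$ numbers. Q.E.D.

\appendix
\section{Notations}

Let $\theta_{ab}$ be the theta functions with characteristics, as in \cite{st}. Let $\eta$ be Dedekind's function and $\wp$ the Weierstrass function with periods $1,\tau$. We put
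\[
 \theta(u)=\frac{\theta_{11}(u;\tau)}{\eta(\tau)},\qquad
 \rho=\frac{\theta'}\theta,\qquad\phi=\frac{\rho^2-\wp}2 .
\]
The function $\rho$ is odd, $\rho(u+1)=\rho(u)$ and $\rho(u+\tau)=\rho(u)-2\pi i$. For a certain $c_0=c_0(\tau)$,
\[
 \rho'=-\wp-c_0,\qquad\rho(u)=u^{-1}-c_0u+O(u^3).
\]
The heat equation $4\pi i\partial_\tau\theta_{11}=\theta_{11}''$ and the relation $\theta_{11}'(0)={\rm const}\cdot\eta^3$ give
\begin{equation}
 2\pi i\,\partial_\tau\log\eta=-c_0/2,\qquad2\pi i\,\partial_\tau\log\theta=\phi .
\label{heat}
\end{equation}
If $u_1+u_2+u_3=0$, then $(\sum\rho(u_i))^2=\sum\wp(u_i)$ \cite[Ch.~XX]{ww}. Equivalently,
\begin{multline}
 \rho(p-q)\bigl(\rho(x-p)-\rho(x-q)\bigr)+\phi(p-q)\\
 =\rho(x-p)\rho(x-q)-\phi(x-p)-\phi(x-q).
\label{three}
\end{multline}

For $\alpha=1,2,3$ take $ab=10,00,01$ respectively, and put
\[
 w_\alpha(u)=\frac{\theta_{11}'(0)\,\theta_{ab}(u)}{\theta_{ab}(0)\,\theta_{11}(u)}=\frac1u+O(u).
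\]
These functions are odd. Under the shifts by $1$ and $\tau$ they are multiplied by signs which are not both positive. Let $\varpi_\alpha$ be the corresponding values of $\wp$ at the half-periods, so that $\sum\varpi_\alpha=0$. For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$,
\begin{equation}
 w_\alpha^2=\wp-\varpi_\alpha,\qquad w_\alpha'=-w_\beta w_\gamma,\qquad
 w_\alpha''=(2\wp+\varpi_\alpha)w_\alpha .
\label{w-basic}
\end{equation}
We also use the identities
\begin{gather}
 w_\alpha(u-v)w_\alpha(u-a)=Z(u,v)\,w_\alpha(v-a)+w_\alpha'(v-a),
\label{add}\\
 w_\alpha(u-z)w_\beta(v-z)=w_\beta(v-u)w_\gamma(u-z)+w_\alpha(u-v)w_\gamma(v-z),
\label{cybe}\\
 2\pi i\,\partial_\tau w_\alpha(z)=(\rho w_\alpha+w_\alpha')'(z)
 =\bigl(\rho w_\alpha'+(\wp+\varpi_\alpha-c_0)w_\alpha\bigr)(z),
\label{heat-w}
\end{gather}
\begin{multline}
 2\pi i\,\partial_\tau w_\alpha(v-z)+\bigl(\rho(u-v)-\rho(u-z)\bigr)w_\alpha'(v-z)\\
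 =\rho'(u-v)w_\alpha(v-z)-w_\alpha'(v-u)w_\alpha(u-z).
\label{ward-w}
\end{multline}
The two sides of (\ref{add}) are elliptic in $u$, with the same simple poles and residues and the same constant term at $u=v$. In each of the other three identities, regard the difference of the two sides as a function of $z$. Its polar parts cancel, and it has the multipliers of $w_\gamma$ or of $w_\alpha$. To check the multipliers, note that $w_\alpha(z+\tau)=\pm w_\alpha(z)$ implies $(\partial_\tau w_\alpha)(z+\tau)=\pm(\partial_\tau w_\alpha-w_\alpha')(z)$. The difference therefore vanishes by Liouville's theorem.

\end{document}
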